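# A proof of the Hemmecke–Nairn theorem by a monomial substitution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hemmecke and Nairn proved that if the universal Gröbner basis of an integer matrix equals its Graver basis, then its Gröbner complexity equals its Graver complexity. Their proof uses both directions of the Sturmfels–Thomas theorem on edges of integer hulls. We give a short proof that works directly with term orders and replaces the polyhedral geometry by one monomial substitution. It covers the general version for two matrices. Separately, we show that the theorem needs a positive grading if Gröbner basis elements are taken up to sign.

## 1. The theorem

### Definitions

For integer vectors, write $h\sqsubseteq z$ if $h_jz_j\ge 0$ and $|h_j|\le |z_j|$ for all $j$. The *Graver basis* $\mathcal G(M)$ of an integer matrix $M$ is the set of $\sqsubseteq$-minimal elements of $\ker_{\mathbb Z}M\setminus\{0\}$. The *universal Gröbner basis* $\mathcal U(M)$ is the set of vectors $z$ such that $x^{z^+}-x^{z^-}$ belongs to some reduced Gröbner basis of the toric ideal of $M$. Reduced bases are monic, so $x^{z^+}$ is the leading term. Authors who ignore signs work with $\pm\mathcal U(M)=\mathcal U(M)\cup-\mathcal U(M)$.

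For integer matrices $A$ and $B$ with $n$ columns, put
$$
[A,B]^{(N)}=\begin{pmatrix}B&\cdots&B\\ A&&\\ &\ddots&\\ &&A\end{pmatrix}
\qquad (N\text{ block columns}).
$$
Its kernel consists of the vectors $z=(z^1,\dots,z^N)$ with $Az^k=0$ for all $k$ and $\sum_k Bz^k=0$. The $z^k$ are the *layers* of $z$, and the *type* of $z$ is the number of nonzero layers.

The *Graver complexity* $g(A,B)$ is the supremum of the types occurring in $\mathcal G([A,B]^{(N)})$, over all $N$. The *Gröbner complexity* $u(A,B)$ is defined in the same way from $\mathcal U$. When $B$ is the identity matrix we write $A^{(N)}$, $g(A)$ and $u(A)$.

The matrix $A$ is *positively graded* if its row space contains a vector of positive integers. We then use these integers as the degrees of the variables.

**Theorem 1 (Hemmecke–Nairn).** *Let $A\in\mathbb Z^{d\times n}$. Suppose that*

1. *$\mathcal U(A)=\mathcal G(A)$, or*
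2. *$A$ is positively graded and $\pm\mathcal U(A)=\mathcal G(A)$.*

*Then $u(A,B)=g(A,B)$ for every integer matrix $B$ with $n$ columns. In particular, $u(A)=g(A)$.*

The two hypotheses correspond to the two sign conventions.

### Previous work

The equality $u(A)=g(A)$ is Theorem 1 of the 2007 preprint [2]. The journal version extends it to arbitrary $B$. Bogart, Hemmecke and Petrović [1] later gave infinite families of non-unimodular matrices satisfying the hypothesis. They also showed that the hypothesis need not pass to $[A,B]^{(N)}$.

The only proof I know of is that of [2]. It rests on two earlier theorems.

- **The edge theorem** of Sturmfels and Thomas [5], [4, Chapter 7]. For positively graded $M$, a nonzero kernel vector $z$ lies in $\mathcal U(M)$ if and only if $[z^+,z^-]$ is an edge of $\operatorname{conv}\{y\in\mathbb N^n: My=Mz^+\}$ with no interior lattice point.
- **The formula** of Santos and Sturmfels [3, Theorem 3]. The number $g(A)$ is the largest $1$-norm in the Graver basis of the Graver basis of $A$. In particular, it is finite.

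Hemmecke and Nairn take a longest minimal relation among Graver elements. One direction of the edge theorem gives a supporting functional for each term. They show that the sum of these functionals supports an edge for the lifted matrix. The other direction of the edge theorem then returns them to Gröbner bases. The edge theorem is itself proved by representing term orders by real weight vectors and modifying the weights.

### What is new

We remove the passage from term orders to polyhedra and back. The substitution in Lemma 2 turns the term orders supplied by the hypothesis directly into the required term order for the lifted matrix. To verify it, one only multiplies inequalities between monomials.

Neither of the two theorems above is used. The proof needs no integer hulls, no supporting functionals and no representation of term orders by weights. It does not even need the finiteness of $g(A,B)$.

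Three elementary ideas are retained, and each is proved where it is used. Splitting layers comes from [3, Lemma 10]. Restricting each layer to two choices and then using minimality comes from [2]. Cancelling a variable shared with a leading term is also a step in the proof of the edge theorem.

Section 3 shows that the grading cannot be dropped from hypothesis 2. That example appears to be new, and it plays no part in the proof of Theorem 1.

## 2. The proof

We use the textbook description of toric Gröbner bases [4, Chapters 4 and 5]. Monomials $x^y$ and $x^{y'}$ lie in the same *fiber* of $M$ if $My=My'$. Given a term order, a monomial is *standard* if it is the least in its fiber. The reduced Gröbner basis consists of the binomials $p-q$ such that

> $p$ is not standard, every proper divisor of $p$ is standard, and $q$ is the least monomial in the fiber of $p$.

Such $p$ and $q$ are coprime, and $\mathcal U(M)\subseteq\mathcal G(M)$ [4, Lemma 4.6]. Hence $u(A,B)\le g(A,B)$ always holds.

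**Lemma 2.** *Let $A$ be positively graded, and let $p-q$ belong to its reduced Gröbner basis for $\prec$. There is a multiplicative map $\pi$ from monomials to monomials such that*
$$
\pi(p)=\pi(q)\prec\pi(v)
$$
*for every monomial $v\ne p,q$ in the fiber of $p$ and $q$.*

*Proof.* Let $D=\deg p>0$. For any monomial $v$, write $\deg v=\alpha+\beta$, where $\alpha$ is contributed by the variables that divide $p$ and $\beta$ by the others. The map
$$
\pi(v)=v^D\,q^{\alpha}\,p^{\beta}
$$
is multiplicative. On the fiber of $p$ we have $\alpha+\beta=D$, so there
$$
\pi(v)=(vq)^{\alpha}(vp)^{\beta}. \tag{1}
$$
Since $p$ and $q$ are coprime, $\pi(p)=\pi(q)=(pq)^D$.

For any other $v$ in the fiber, each of the $D$ factors in (1) exceeds $pq$. Indeed, $v\succ q$ gives $vp\succ pq$. If $\alpha>0$, some variable $x_j$ divides both $v$ and $p$. Since $p/x_j$ is standard, $v/x_j\succ p/x_j$, and so $vq\succ pq$. ∎

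For example, take $A=(1\ 1\ 1)$ with $x_1\succ x_2\succ x_3$, and $p-q=x_1-x_3$. The monomial $x_2$ lies between $q$ and $p$, but $\pi(x_1)=\pi(x_3)=x_1x_3\prec x_1x_2=\pi(x_2)$.

**Proof of Theorem 1.** Hypothesis 1 implies hypothesis 2. Indeed, $1$ is never a leading term, so no element of $\mathcal U(A)=\mathcal G(A)$ is $\le0$. Hence no nonzero kernel vector is $\le 0$. By Gordan's alternative, this is equivalent to $A$ being positively graded.

So assume hypothesis 2, and let $z\in\mathcal G([A,B]^{(N)})$. We construct a Gröbner basis element whose type is at least that of $z$.

*Step 1: the vector.* By repeatedly subtracting $\sqsubseteq$-minimal kernel vectors, write each layer $z^k$ as a sum of elements of $\mathcal G(A)$, each $\sqsubseteq z^k$. List the summands from all layers as $g_1,\dots,g_m$. Then $m\ge\operatorname{type}(z)$, and for $I\subseteq\{1,\dots,m\}$,
$$
\sum_{i\in I}Bg_i=0\quad\Longleftrightarrow\quad I=\emptyset\ \text{ or }\ I=\{1,\dots,m\}. \tag{2}
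$$
For if another $I$ gave zero, keeping only the summands indexed by $I$ in their layers would give a kernel vector $z'\sqsubseteq z$ other than $0$ and $z$.

*Step 2: the term order.* Put $p_i=x^{g_i^+}$ and $q_i=x^{g_i^-}$. By hypothesis, $p_i-q_i$ or its negative lies in the reduced Gröbner basis of $A$ for some order $\prec_i$. Let $\pi_i$ be the map from Lemma 2, whose conclusion is symmetric in the two monomials.

A monomial for $[A,B]^{(m)}$ is a tuple $V=(v_1,\dots,v_m)$ of monomials, one for each layer. Order these tuples lexicographically by
$$
\bigl(\pi_1(v_1),\dots,\pi_m(v_m)\bigr),
$$
using $\prec_i$ in position $i$, and break ties by any term order. This is a term order, because each $\pi_i$ is a multiplicative map into monomials.

By (2), $P=(p_1,\dots,p_m)$ and $Q=(q_1,\dots,q_m)$ lie in the same fiber. We claim that they are its two least monomials. Let $V$ lie in this fiber, so that each $v_i$ lies in the $A$-fiber of $p_i$ and $q_i$.

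- If every $v_i$ is $p_i$ or $q_i$, then $I=\{i:v_i=p_i\}$ satisfies $\sum_{i\in I}Bg_i=0$. By (2), $V$ is $P$ or $Q$.
- Otherwise, Lemma 2 gives $\pi_i(v_i)\succeq_i\pi_i(p_i)=\pi_i(q_i)$ for all $i$, with at least one strict inequality. So $V$ exceeds both $P$ and $Q$.

*Step 3: conclusion.* By symmetry, assume $Q\prec P$. Suppose a proper divisor $P/R$ of $P$ were not standard, and let $W$ be a smaller monomial in its fiber. Then $WR\prec P$ lies in the fiber of $P$, so $WR=Q$. This is impossible, because $R\neq1$ and $P,Q$ are coprime.

Hence $P-Q$ belongs to the reduced Gröbner basis. Its vector $(g_1,\dots,g_m)$ has type $m\ge\operatorname{type}(z)$. Therefore $u(A,B)\ge g(A,B)$. ∎

## 3. The grading is needed when signs are ignored

The preprint [2] states the theorem for every integer matrix. With monic Gröbner bases, that is case 1 of Theorem 1. If instead one identifies $z$ with $-z$, the statement is false without the grading assumption under which the edge theorem applies.

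**Proposition 3.** *For $A=(1\ \ 2\ \ {-3})$ we have $\pm\mathcal U(A)=\mathcal G(A)$, but $u(A)<g(A)$.*

*Proof.* The vectors $a=(2,-1,0)$ and $b=(-1,2,1)$ form a basis of $\ker_{\mathbb Z}A$. Put
$$
r=2a+b=(3,0,1),\qquad s=a+b=(1,1,1),\qquad t=a+2b=(0,3,2).
$$

*The two bases agree.* The cyclic list $a,r,s,t,b,-a,-r,-s,-t,-b$ goes once around the origin of the kernel. Any two neighbours form a lattice basis and lie in a common orthant. Hence $\mathcal G(A)\subseteq\pm\{a,b,r,s,t\}$.

The lexicographic orders with $x_1\succ x_2\succ x_3$ and $x_2\succ x_1\succ x_3$ give the reduced Gröbner bases
$$
\{x_1-x_2^2x_3,\ x_2^3x_3^2-1\},\qquad \{x_2-x_1^2,\ x_1^3x_3-1\}.
$$
(In each case, the monomials divisible by neither leading term lie in distinct fibers.) So $-b,t,-a,r\in\mathcal U(A)$.

The monomials $x_1x_2,\ x_1x_3,\ x_2x_3$ have $A$-degrees $3,-2,-1$. All other monomials of total degree at most two have $A$-degree in $\{0,1,2,4,-3,-6\}$. These three monomials are therefore standard for any order refining total degree. So $x_1x_2x_3-1$ is in the reduced Gröbner basis for such an order, and $s\in\mathcal U(A)$. Thus $\pm\mathcal U(A)=\mathcal G(A)$.

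*Minimal sequences.* Call a nonempty sequence in $\mathcal G(A)$ *minimal* if it sums to zero and no proper nonempty subsequence does. A minimal sequence $(g_1,\dots,g_m)$ belongs to $\mathcal G(A^{(m)})$, because any kernel vector $\sqsubseteq(g_1,\dots,g_m)$ has $i$-th layer $0$ or $g_i$. The sequence $(r,r,-t,-a,-a,-a)$ is minimal, since $ir-jt-ka=0$ exactly when $(i,j,k)=j(2,1,3)$. So $g(A)\ge6$.

We claim that a minimal sequence in which none of $\pm r,\pm s,\pm t$ is repeated has length at most $5$. If it contains two opposite terms, its length is $2$. Otherwise it is determined, up to order, by the nonempty set $E$ of its terms from $\pm\{r,s,t\}$. If $E$ sums to $ka+lb$, the length is $|E|+|k|+|l|$.

If all members of $E$ have the same sign, the sequence contains enough copies of $\pm a,\pm b$ to cancel any one of them. Minimality then forces $|E|=1$, and the length is at most $4$. Up to an overall sign, the remaining cases are these.

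| $E$ | $r,-s$ | $t,-s$ | $r,-t$ | $r,s,-t$ | $s,t,-r$ | $r,t,-s$ |
|---|---|---|---|---|---|---|
| sum | $a$ | $b$ | $a-b$ | $2a$ | $2b$ | $2a+2b$ |
| length | 3 | 3 | 4 | 5 | 5 | 7 |

The last sequence contains $(r,-s,-a)$, so it is not minimal. This proves the claim.

*The complexities differ.* By [3], $g(A)$ is finite. Let $z\in\mathcal G(A^{(N)})$ have type $g(A)$. Step 1 above, which uses no hypothesis on $A$, splits $z$ into a minimal sequence. That sequence has length at most $g(A)$, so it consists exactly of the nonzero layers of $z$.

Since $g(A)\ge6$, the claim shows that two layers of $z$ equal the same $h\in\pm\{r,s,t\}$. Replacing $z$ by $-z$ if necessary, assume $h\ge0$. The copies of $x^h$ in these two layers are distinct monomials in the same fiber of $A^{(N)}$, because $Ah=0$. For every term order, one of them is thus a nonstandard proper divisor of $x^{z^+}$. So $x^{z^+}$ is not a term of any element of a reduced Gröbner basis, and $z\notin\pm\mathcal U(A^{(N)})$. Hence $u(A)<g(A)$. ∎

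## References

[1] T. Bogart, R. Hemmecke and S. Petrović, *Universal Gröbner bases of colored partition identities*, Experiment. Math. **21** (2012), 395–401. arXiv:1004.0840.

[2] R. Hemmecke and K. A. Nairn, *On the Gröbner complexity of matrices*, J. Pure Appl. Algebra **213** (2009), 1558–1563. Preprint arXiv:0708.4392.

[3] F. Santos and B. Sturmfels, *Higher Lawrence configurations*, J. Combin. Theory Ser. A **103** (2003), 151–164. arXiv:math/0209326.

[4] B. Sturmfels, *Gröbner Bases and Convex Polytopes*, University Lecture Series 8, American Mathematical Society, 1996.

[5] B. Sturmfels and R. R. Thomas, *Variation of cost functions in integer programming*, Math. Programming **77** (1997), 357–387.
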